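# A Square-Root Bound for Stable Sets in Graphs with No Induced Five-Cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $C_5$-free if it has no induced cycle of length five. Chudnovsky, Scott, Seymour, and Spirkl proved that every $n$-vertex $C_5$-free graph has a clique or a stable set of size $n^\tau$, for some small constant $\tau>0$. We ask how large a stable set such a graph must have when its cliques are small.

We prove that for every $\varepsilon\in(0,1]$ there is a stable set of size at least $n^{1/2-\varepsilon}$ or a clique of size at least $n^{\varepsilon^2/36}$. For each fixed clique number the exponent exceeds $1/2$, which extends a bound of Erdős, Faudree, Rousseau, and Schelp beyond triangle-free graphs. The same method shows that one can take $\tau=1/7$, and it gives quadratic bounds on the chromatic number for several classes of $C_5$-free graphs. The proofs are elementary and rest on an elimination ordering of a stable set of neighbors of a vertex. We do not determine the optimal exponents.

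## 1 Introduction

A graph $G$ is *$H$-free* if no induced subgraph of $G$ is isomorphic to $H$. Erdős and Hajnal [7] asked whether, for each fixed $H$, every $H$-free graph has a clique or a stable set of polynomial size. The five-cycle $C_5$ was for a long time one of the smallest undecided cases. After a partial result in [1], it was resolved as follows. We write $\alpha(G)$ and $\omega(G)$ for the stability number and the clique number of $G$.

**Theorem 1.1** (Chudnovsky, Scott, Seymour, and Spirkl [3]). *There exists $\tau>0$ such that every $n$-vertex $C_5$-free graph $G$ satisfies $\max\{\alpha(G),\omega(G)\}\ge n^{\tau}$.*

The proof passes to a very sparse or very dense induced subgraph by means of Rödl's theorem [12], and it yields a small, unspecified exponent. Two quantitative questions remain:

(i) how large a stable set is forced when the cliques are small, and

(ii) how large the exponent $\tau$ can be.

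We describe the background of each.

### 1.1 First question – graphs with small cliques

Consider $n$-vertex $H$-free graphs with clique number at most a fixed integer $s$. Ramsey's theorem, in the form of Erdős and Szekeres [8], gives a stable set of size $\Omega(n^{1/s})$ without using $H$ at all. For some $H$ a good exponent independent of $s$ is known. If $H$ is a forest, then there is a stable set of size $n^{1-o(1)}$, by a theorem of Nguyen, Scott, and Seymour [11]. If $H=C_4$, then there is one of size $\Omega(n^{1/2})$, by a theorem of Wagon [14] applied to the complement.

For $H=C_5$ and $s=2$, the graph has no five-cycle even as a subgraph, and the bound of Erdős, Faudree, Rousseau, and Schelp [6] on cycle-complete Ramsey numbers gives a stable set of size $\Omega(n^{2/3})$. For larger $s$, the only exponent independent of $s$ that we know of comes from Theorem 1.1.

### 1.2 Second question – the diagonal exponent

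Three graphs on five vertices, up to complementation, are prime with respect to substitution: the bull, the path $P_5$, and $C_5$. For the bull, Chudnovsky and Safra [2] obtained the exponent $1/4$. We know of no published exponent of comparable size for $C_5$.

### 1.3 Our results

In the following summary, $G$ is an $n$-vertex $C_5$-free graph, $\alpha=\alpha(G)$, and $\omega=\omega(G)$.

**1. A square-root bound.** Our main result (Theorem 6.1) states that
$$n\le \alpha^{2+\varepsilon}\,\omega^{36/\varepsilon}\qquad\text{for every }\varepsilon\in(0,1].$$
In particular, $\omega=n^{o(1)}$ implies $\alpha\ge n^{1/2-o(1)}$. Thus the exponent that Wagon's theorem gives for $C_4$ also holds for $C_5$.

**2. Bounded clique number.** We show that $n\le 5^{\omega-1}\alpha^{2-2^{1-\omega}}$ (Theorem 4.2). For $\omega=2,3,4,\dots$ this gives stable sets of order $n^{2/3},n^{4/7},n^{8/15},\dots$

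**3. An explicit diagonal exponent.** We show that $n\le(\alpha\omega)^{7/2}$ (Theorem 7.1), so Theorem 1.1 holds with $\tau=1/7$.

**4. Implications for coloring.** In $C_5$-free graphs, adding isolated vertices to an excluded induced subgraph does not raise the degree of a polynomial bound on the chromatic number, provided that this degree is at least two (Theorem 8.1).

### 1.4 Structure of the paper

Section 2 fixes notation. Section 3 contains the ordering lemma on which the other results depend, and Section 4 applies it to graphs of bounded clique number. In Section 5 we study minimal counterexamples to inequalities of the form $n\le\alpha^p\omega^q$. We use them to prove the main result in Section 6 and the diagonal bound in Section 7. Section 8 treats coloring, and Section 9 records the limits of our results and some open problems.

## 2 Preliminaries

Graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its set of neighbors and $M(v)=V(G)\setminus(N(v)\cup\{v\})$ for its set of non-neighbors. Two disjoint vertex sets are *anticomplete* if no edge joins them. For $X\subseteq V(G)$, we abbreviate $\alpha(G[X])$ to $\alpha(X)$, and likewise for other parameters. All of these parameters are zero on the empty set.

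We denote by $\chi(G)$ the chromatic number of $G$, by $\overline G$ its complement, and by $\theta(G)=\chi(\overline G)$ its clique cover number. The graph $H+sK_1$ is obtained from $H$ by adding $s$ isolated vertices. Since $C_5$ is self-complementary, $G$ is $C_5$-free if and only if $\overline G$ is.

We will twice use the following estimate, valid for real numbers $w,t>0$ and $d>1$:
$$\sum_{j\ge1}\min\{w,t/j\}^d\le\int_0^\infty\min\{w,t/x\}^d\,dx=\frac{d}{d-1}\,t\,w^{d-1}.\tag{1}$$

## 3 Ordering the Neighbors of a Vertex

In a $C_5$-free graph, two non-adjacent neighbors of a vertex $v$ have anticomplete sets of private neighbors in $M(v)$. This observation is also behind the use of combs in [3]. We apply it at every step of an elimination ordering.

**Lemma 3.1.** *Let $G$ be a $C_5$-free graph, let $v\in V(G)$, let $I\subseteq N(v)$ be a non-empty stable set, and let $Y\subseteq M(v)$. Then there are an ordering $a_1,\dots,a_k$ of $I$ and a partition of $Y$ into possibly empty sets $P_1,\dots,P_k,R$ such that*

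1. *$P_j\subseteq N(a_j)$ and $\alpha(P_j)\le\alpha(Y)/j$ for every $j$, and*
2. *$R$ is anticomplete to $I$.*

*Proof.* We choose the vertices in the order $a_k,a_{k-1},\dots,a_1$. Suppose that $a_k,\dots,a_{j+1}$ have been chosen, and let $I_j$ be the set of the remaining $j$ vertices of $I$. For $a\in I_j$, put
$$Q(a)=\{y\in Y: N(y)\cap I_j=\{a\}\}.$$
These $j$ sets are pairwise disjoint. They are also pairwise anticomplete: if $a\ne a'$ and $y\in Q(a)$ is adjacent to $y'\in Q(a')$, then $v-a-y-y'-a'-v$ is an induced five-cycle. Hence $\sum_{a\in I_j}\alpha(Q(a))\le\alpha(Y)$. Choose $a_j\in I_j$ with $\alpha(Q(a_j))\le\alpha(Y)/j$, and put $P_j=Q(a_j)$.

At the end, $I_j=\{a_1,\dots,a_j\}$ for every $j$. Thus $P_j$ consists exactly of the vertices of $Y$ whose first neighbor in the ordering is $a_j$. The sets $P_j$ therefore partition the vertices of $Y$ that have a neighbor in $I$. Let $R$ consist of the other vertices of $Y$. ∎

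By the second property, $\alpha(R)\le\alpha(X)-|I|$ for every set $X$ containing $I\cup R$.

## 4 Graphs of Bounded Clique Number

We first show how a bound that holds inside neighborhoods extends to the whole graph.

**Lemma 4.1.** *Let $c\ge1$ and $d\ge3/2$, and put $d'=\max\{d,1+d/2\}$. Let $m(X)$ denote either $|X|$ or $\theta(X)$. Let $G$ be a $C_5$-free graph in which $m(X)\le c\,\alpha(X)^d$ whenever $X$ is contained in the neighborhood of a vertex. Then $m(V(G))\le5c\,\alpha(G)^{d'}$.*

*Proof.* Put $t=\alpha(G)$. We show that every non-empty set $X\subseteq V(G)$ has a proper subset $R$ such that
$$m(X\setminus R)\le5c\,t^{d'-1}\bigl(\alpha(X)-\alpha(R)\bigr).\tag{2}$$
Since $m$ is subadditive, the lemma then follows by applying (2) repeatedly, starting from $V(G)$.

Choose $v\in X$ maximizing $w=\alpha(N(v)\cap X)$.

**Case 1:** $w\le\sqrt t$.

Let $R=X\cap M(v)$. Then $\alpha(R)\le\alpha(X)-1$ and $m(X\setminus R)\le1+ct^{d/2}\le2c\,t^{d'-1}$.

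**Case 2:** $w>\sqrt t$.

Apply Lemma 3.1 to a stable set $I\subseteq N(v)\cap X$ of size $w$ and to $Y=X\cap M(v)$. Then $\alpha(R)\le\alpha(X)-w$. By the choice of $v$, we have $\alpha(P_j)\le\min\{w,t/j\}$ for every $j$. Using (1), together with $d/(d-1)\le3$ and $1\le w\le t$, we obtain
$$m(X\setminus R)\le1+cw^d+3c\,t\,w^{d-1}\le5c\,t\,w^{d-2}\cdot w.$$
If $d\le2$, then $tw^{d-2}\le t^{d/2}$. If $d\ge2$, then $tw^{d-2}\le t^{d-1}$. In either case (2) follows. ∎

**Theorem 4.2.** *Let $s\ge1$ be an integer. Every $n$-vertex $C_5$-free graph $G$ with $\omega(G)\le s$ satisfies*
$$n\le5^{s-1}\alpha(G)^{2-2^{1-s}}.$$

*Proof.* For $s=1$ we have $n=\alpha(G)$.

For $s=2$ we repeat the proof of Lemma 4.1, noting that neighborhoods are now stable. In Case 1 we remove at most $1+\sqrt t\le2\sqrt t$ vertices. In Case 2 the set $P_1\cup\dots\cup P_k$ is stable. Indeed, suppose that $y,y'$ are adjacent vertices of this set, with neighbors $a,a'\in I$, respectively. As $G$ has no triangle, $v-a-y-y'-a'-v$ is an induced five-cycle, a contradiction. So in Case 2 we remove at most $1+w+t\le3\sqrt t\cdot w$ vertices. It follows that $n\le3\alpha(G)^{3/2}$.

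For $s\ge3$, every neighborhood has clique number at most $s-1$. By induction, Lemma 4.1 applies with $m(X)=|X|$, $c=5^{s-2}$, and $d=2-2^{2-s}$. Then $d'=2-2^{1-s}$, as required. ∎

## 5 Minimal Counterexamples

The bound in Theorem 4.2 is exponential in the clique number. To make it polynomial, we follow [3] in considering a minimal counterexample to an inequality involving both $\alpha$ and $\omega$.

Let $p,q>2$ be real numbers. We call a graph $G$ *$(p,q)$-critical* if $G$ is $C_5$-free, $|V(G)|>\alpha(G)^p\omega(G)^q$, and $|X|\le\alpha(X)^p\omega(X)^q$ for every proper subset $X$ of $V(G)$. The complement of a $(p,q)$-critical graph is $(q,p)$-critical.

Throughout this section, $G$ is a $(p,q)$-critical graph with $n$ vertices. It is neither complete nor edgeless, so $n>2^{p+q}$. For $X\subseteq V(G)$, put
$$\mu(X)=\frac{|X|}{n},\qquad\lambda(X)=\frac{\alpha(X)}{\alpha(G)}.$$
By criticality,
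$$\mu(X)\le\lambda(X)^p\quad\text{for every proper subset $X$ of $V(G)$.}\tag{3}$$
We also put
$$z_p=\sum_{j\ge2}j^{-p},\qquad r_p(x)=(1-x^{1/p})^p,\qquad J_p(x)=\int_0^xr_p(u)\,du\qquad(0\le x\le1).$$
Since $r_p'(x)=-(x^{-1/p}-1)^{p-1}$, the function $r_p$ is decreasing and convex.

**Lemma 5.1.** *Let $X\subseteq V(G)$, and suppose that $G[X]$ has maximum degree $\kappa^pn>0$. Then $X$ has a proper subset $R$ such that $\lambda(R)\le\lambda(X)-\kappa$ and*
$$\mu(X\setminus R)\le\min\{3\kappa^{p-1},\ 2\kappa^p+z_p\}.$$

*Proof.* Let $v$ have maximum degree in $G[X]$, and let $I$ be a maximum stable subset of $N(v)\cap X$. By (3), $|I|\ge\kappa\,\alpha(G)$. Apply Lemma 3.1 with $Y=X\cap M(v)$. Then $\lambda(R)\le\lambda(X)-\kappa$.

Each $P_j$ lies in $N(a_j)\cap X$, so $\mu(P_j)\le\kappa^p$. Also $\mu(P_j)\le j^{-p}$, by (3). Since $v$ is adjacent to $a_1$, we even have $\mu(P_1\cup\{v\})\le\kappa^p$. Adding the neighbors of $v$, we obtain
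$$\mu(X\setminus R)\le\kappa^p+\sum_{j\ge1}\min\{\kappa,1/j\}^p.$$
The right-hand side is at most $2\kappa^p+z_p$. By (1), it is also at most $\kappa^p+2\kappa^{p-1}\le3\kappa^{p-1}$. ∎

The next lemma shows that sparse induced subgraphs of $G$ are small. This is where $p>2$ is needed.

**Lemma 5.2.** *Let $\delta\ge1/n$ and $X\subseteq V(G)$. If $G[X]$ has maximum degree at most $\delta n$, then $\mu(X)\le3\delta^{1-2/p}$.*

*Proof.* We prove by induction on $|X|$ that $\mu(X)\le3\delta^{1-2/p}\lambda(X)$.

If $X$ is stable, then $\mu(X)=\lambda(X)\alpha(G)/n$, and $\alpha(G)/n\le n^{2/p-1}\le\delta^{1-2/p}$. Otherwise, take $\kappa$ and $R$ as in Lemma 5.1. Since $\kappa^{p-2}\le\delta^{1-2/p}$, the induction hypothesis gives
$$\mu(X)\le3\kappa^{p-1}+3\delta^{1-2/p}(\lambda(X)-\kappa)\le3\delta^{1-2/p}\lambda(X).\qquad∎$$

The last lemma of this section takes the place of Rödl's theorem.

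**Lemma 5.3.** *Let $v\in V(G)$, and put $x=\mu(N(v))$ and $y=\mu(M(v))$. Of the pairs in $N(v)\times M(v)$, at most $(z_px+J_p(x))n^2$ are non-adjacent, and at most $(z_qy+J_q(y))n^2$ are adjacent.*

*Proof.* Let $A\subseteq N(v)$ have $i\ge1$ vertices. By (3), $A$ contains a stable set $I$ with $|I|\ge(i/n)^{1/p}\alpha(G)$. Apply Lemma 3.1 with $Y=M(v)$. Every non-neighbor of $a_1$ in $M(v)$ lies in $R\cup P_2\cup\dots\cup P_k$. By (3), $\mu(P_j)\le j^{-p}$ and $\mu(R)\le r_p(i/n)$. Thus some vertex of $A$ has at most $(z_p+r_p(i/n))n$ non-neighbors in $M(v)$.

Start with $A=N(v)$ and remove such vertices one at a time. Since $r_p$ is decreasing, the number of non-adjacent pairs is at most
$$n\sum_{i=1}^{xn}\bigl(z_p+r_p(i/n)\bigr)\le\bigl(z_px+J_p(x)\bigr)n^2.$$
The second assertion is the first one applied to $\overline G$. ∎

## 6 The Square-Root Bound

We can now prove the main result. When $q$ is large, Lemma 5.3 shows that a critical graph has few induced three-vertex paths. Many neighborhoods therefore have few non-edges, and so are small by Lemma 5.2 applied to the complement. A second use of Lemma 5.2 gives a contradiction.

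**Theorem 6.1.** *For every $\varepsilon\in(0,1]$, every $n$-vertex $C_5$-free graph $G$ satisfies*
$$n\le\alpha(G)^{2+\varepsilon}\,\omega(G)^{36/\varepsilon}.$$

*Proof.* Put $p=2+\varepsilon$ and $q=36/\varepsilon$. Suppose that the inequality fails, and let $G$ be a counterexample with $n$ minimum. Then $G$ is $(p,q)$-critical.

We have $z_q\le2^{-q}+\int_2^\infty x^{-q}\,dx\le2^{1-q}$. Moreover, $r_q(x)\le2^{-q}$ for $x\ge2^{-q}$, so $J_q(1)\le2^{1-q}$. Put $\eta=2^{2-q}$. By Lemma 5.3, for every vertex $v$ there are at most $\eta n^2$ edges between $N(v)$ and $M(v)$.

For a vertex $u$, let $t(u)$ be the number of ordered pairs of distinct non-adjacent vertices in $N(u)$. Count ordered induced three-vertex paths once by their middle vertex and once by their first vertex. This gives $\sum_ut(u)\le\eta n^3$. Hence the set
$$L=\{u\in V(G):t(u)\le2\eta n^2\}$$
satisfies $\mu(L)\ge1/2$. Put $\delta=2^{(10-q)/3}$, and note that $1/n<\delta<1$.

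**Claim.** *Every vertex of $L$ has degree at most $\delta n$.*

*Proof of Claim.* Let $u\in L$ have degree $dn>0$, and put $\gamma=4\eta/d$. On average, a vertex of $N(u)$ has at most $2\eta n/d$ non-neighbors in $N(u)$. So there is a set $X\subseteq N(u)$ with $\mu(X)\ge d/2$ such that $\overline G[X]$ has maximum degree at most $\gamma n$.

Since $\gamma\ge4\eta>1/n$, Lemma 5.2 applies to $\overline G$ and gives $d/2\le3\gamma^{1-2/q}$. If $\gamma\le1$, it follows that $d/2\le3\sqrt\gamma$, and if $\gamma>1$ this inequality is trivial. Therefore $d^3\le144\eta<2^{10-q}=\delta^3$. ◇

By the claim, Lemma 5.2 applies to $L$. Since $1-2/p\ge\varepsilon/3$, we obtain
$$\frac12\le\mu(L)\le3\delta^{\varepsilon/3}=3\cdot2^{(10\varepsilon-36)/9}\le3\cdot2^{-26/9}<\frac12,$$
a contradiction. ∎

**Corollary 6.2.** *For every $\varepsilon\in(0,1]$, every $n$-vertex $C_5$-free graph has a stable set of size at least $n^{1/2-\varepsilon}$ or a clique of size at least $n^{\varepsilon^2/36}$.*

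*Proof.* If $\omega(G)\le n^{\varepsilon^2/36}$, then Theorem 6.1 gives $\alpha(G)\ge n^{(1-\varepsilon)/(2+\varepsilon)}\ge n^{1/2-\varepsilon}$. ∎

## 7 An Explicit Diagonal Exponent

When $p=q$, we use both parts of Lemma 5.3 at once. They show that every vertex has few neighbors or few non-neighbors.

**Theorem 7.1.** *Every $n$-vertex $C_5$-free graph $G$ satisfies $n\le(\alpha(G)\omega(G))^{7/2}$. In particular, $G$ has a clique or a stable set of size at least $n^{1/7}$.*

*Proof.* Put $p=q=7/2$, and suppose that $G$ is $(p,q)$-critical. Write $\alpha=\alpha(G)$ and $\omega=\omega(G)$. The Erdős–Szekeres bound [8] gives $n<\binom{\alpha+\omega}{\alpha}\le(\omega+1)^\alpha$. If $\alpha\le3$, this implies $n<(\alpha\omega)^3$, since $\alpha\ge2$. Hence $\alpha\ge4$, and by symmetry $\omega\ge4$. Thus $n>2^{14}$.

We need three numerical estimates. By the convexity of $x^{-7/2}$,
$$z_p\le\sum_{j=2}^5j^{-7/2}+\int_{11/2}^\infty x^{-7/2}\,dx<0.127.$$
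Substituting $x=u^p$ turns $J_p(1)$ into a beta integral, so
$$J_p(1)=\frac{\Gamma(p+1)^2}{\Gamma(2p+1)}=\frac{35\pi}{4096}<0.0269.$$
Finally, by the convexity of $r_p$,
$$J_p(1)-J_p(1/4)\ge\int_{1/4}^{1/2}r_p(x)\,dx\ge\tfrac14\,r_p(3/8)>0.0018.$$

**Claim.** *Every vertex has fewer than $0.234n$ neighbors or fewer than $0.234n$ non-neighbors.*

*Proof of Claim.* Given a vertex $v$, define $x$ and $y$ as in Lemma 5.3, and put $d=\min\{x,y\}$. Then $x+y=1-1/n$ and $d\le1/2$. Adding the two bounds in that lemma, we obtain
$$d(1-d)=xy+d/n\le z_p+J_p(d)+J_p(1)+0.0001.$$
The right-hand side is less than $0.1809<3/16$, so $d<1/4$. Consequently $J_p(d)<0.0251$, and the same inequality gives $d(1-d)<0.1791<0.234\cdot0.766$. Hence $d<0.234$. ◇

Partition $V(G)$ into sets $L$ and $L'$, where the vertices of $L$ have fewer than $0.234n$ neighbors and those of $L'$ have fewer than $0.234n$ non-neighbors. By passing to the complement if necessary, we may assume that $\mu(L)\ge1/2$. Counting the edges and non-edges between the two sets gives $|L||L'|\le0.234n^2$. Since $\frac58\cdot\frac38>0.234$, it follows that $\mu(L)>5/8$.

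Let $\kappa^pn$ be the maximum degree of $G[L]$.

**Case 1:** $\kappa\le1/3$.

Lemma 5.2, with $\delta=3^{-7/2}$, gives $\mu(L)\le3^{-1/2}<5/8$, a contradiction.

**Case 2:** $1/3<\kappa\le0.234^{2/7}$.

By Lemma 5.1 and (3),
$$\mu(L)\le2\kappa^p+z_p+(1-\kappa)^p.$$
The right-hand side is convex in $\kappa$, so it suffices to bound it at the two ends of the interval. At $\kappa=1/3$ it is less than $0.42$. At $\kappa=0.234^{2/7}>0.66$ it is less than $0.468+0.127+0.34^{7/2}<0.62$. Again $\mu(L)<5/8$, a contradiction. ∎

Theorems 6.1 and 7.1 together give a bound with no free parameter.

**Corollary 7.2.** *Every $n$-vertex $C_5$-free graph with $n\ge1$, stability number $\alpha$, and clique number $\omega$ satisfies*
$$n\le\max\{\alpha,\omega\}^2\exp\bigl(12\sqrt{\ln\alpha\,\ln\omega}\bigr).$$

*Proof.* By complementation we may assume that $\alpha\ge\omega$, and the case $\omega=1$ is trivial. Put $x=\sqrt{\ln\omega/\ln\alpha}\in(0,1]$. We must show that $n\le\alpha^{2+12x}$. If $x\le1/6$, this is Theorem 6.1 with $\varepsilon=6x$. Otherwise it follows from Theorem 7.1, since $\frac72(1+x^2)\le2+12x$ on $[1/6,1]$. ∎

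## 8 Consequences for Coloring

Suppose that $H$-free graphs satisfy $\chi=O(\omega^d)$. In an $(H+K_1)$-free graph every set $M(v)$ is $H$-free, and every vertex outside a maximum clique has a non-neighbor in that clique. This standard argument gives $\chi=O(\omega^{d+s})$ for $(H+sK_1)$-free graphs. For $C_5$-free graphs, the increase in the degree can be avoided.

**Theorem 8.1.** *Let $H$ be a graph, and let $c\ge1$ and $d\ge2$ be such that every $\{H,C_5\}$-free graph satisfies $\chi\le c\,\omega^d$. Then, for every $s\ge0$, every $\{H+sK_1,C_5\}$-free graph satisfies $\chi\le5^sc\,\omega^d$.*

*Proof.* We use induction on $s$. Let $s\ge1$, and let $G$ be $\{H+sK_1,C_5\}$-free. Every set $X$ contained in a neighborhood of $\overline G$ induces an $(H+(s-1)K_1)$-free subgraph of $G$. Hence $\theta(\overline G[X])\le5^{s-1}c\,\alpha(\overline G[X])^d$. Now apply Lemma 4.1 to $\overline G$, with $m=\theta$ and $d'=d$. ∎

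The hypothesis holds with $c=1$ and $d=2$ for $H=P_4$, since $P_4$-free graphs are perfect, and for $H=2K_2$, by Wagon's bound $\chi\le\binom{\omega+1}{2}$ [14].

**Corollary 8.2.** *Every $C_5$-free graph that is $(P_4+sK_1)$-free or $(2K_2+sK_1)$-free satisfies $\chi\le5^s\omega^2$.*

Polynomial bounds on $\chi$ in terms of $\omega$ were proved for $P_5$-free graphs by Nguyen [10] and for $P_7$-free graphs by Huang and Zhou [9]. By Theorem 8.1, the $\{P_7+sK_1,C_5\}$-free graphs therefore satisfy a polynomial bound whose degree does not depend on $s$.

## 9 Conclusion

We have shown that $C_5$-free graphs with cliques of size $n^{o(1)}$ have stable sets of size $n^{1/2-o(1)}$, and that every $C_5$-free graph has a clique or a stable set of size $n^{1/7}$. We have not shown that either exponent is optimal.

Upper bounds on both follow from work of Conlon, Mattheus, Mubayi, and Verstraëte [4]. They constructed arbitrarily large $n$-vertex graphs $F$ with no five-cycle as a subgraph and with $\alpha(F)\le n^{7/10+o(1)}$. These graphs have clique number at most four, so the best exponent in question (i) lies between $1/2$ and $7/10$.

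For question (ii), substitute a copy of $\overline F$ for every vertex of $F$. The resulting graph is $C_5$-free, because $C_5$ is prime. It has $n^2$ vertices, and its clique number and stability number both equal $\alpha(F)\omega(F)$. Hence the best exponent in Theorem 1.1 lies between $1/7$ and $7/20$.

Our method needs $p,q>2$, so the natural next question is whether every $C_5$-free graph satisfies $n\le(\alpha\omega)^2$. This would give the exponent $1/4$ known for the bull.

Finally, Sivaraman [13] conjectured that $\chi\le\omega^2$ for graphs with no induced cycle of length at least five. Theorem 6.1, applied to the complement, gives $\chi\le n\le\omega^{2+o(1)}$ for all $C_5$-free graphs with $\alpha=n^{o(1)}$. Any argument that removes the restriction on $\alpha$ must use the exclusion of longer cycles, since there are graphs of arbitrarily large girth and chromatic number [5].
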